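\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eig}{\operatorname{eig}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Poiss}{\operatorname{Poiss}}
\newcommand{\dtv}{d_{\textup{T.V.}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Cutoff for the $k$--star transpositions via counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arfaee and Nestoridi that the $k$--star transpositions shuffle of $n$ cards has total variation cutoff at $\frac{2n-(k+1)}{2(n-1)}n\log n$. Each eigenvalue is bounded by counting the allowed transpositions that join different rows of a Young tableau, and the $\ell_2$ bound then becomes one geometric series. The stated window around this time holds except when $n/\log n\ll n-k\ll n$, where we show that it is false. The same count gives the limit profile in every regime of $k$. For $k/n\to\alpha\in(0,1)$, the profile differs from the conjectured one.
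\end{abstract}

\section{Introduction}

Random transpositions mix a deck of $n$ cards in $\frac12 n\log n$ steps, by a theorem of Diaconis and Shahshahani \cite{DS}, and star transpositions need twice as many \cite{D,FOW}. Arfaee and Nestoridi \cite{AN} connected these two shuffles by the family of $k$--star transpositions and studied its cutoff. The purpose of this paper is to give a much shorter proof of their cutoff theorem. The only non-elementary fact that we use is the classical spectrum of the Jucys--Murphy elements. No mixing estimate for any other shuffle is needed.

Let $k\in[n]:=\{1,\dots,n\}$. Call the positions $n-k+1,\dots,n$ \emph{hubs} and the other positions \emph{leaves}. Let $G$ be the graph on $[n]$ whose edges are the pairs containing at least one hub. Hubs have degree $n-1$, leaves have degree $k$, and there are $N=k(2n-k-1)/2$ edges. One step of the $k$--star transpositions does nothing with probability $1/n$, and otherwise transposes the ends of a uniformly chosen edge. Put
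\[
w=\frac{2n-(k+1)}{2(n-1)}\,n,\qquad t_{n,k}(c)=w(\log n+c).
\]
Then $n/2\le w\le n$, and each edge is chosen with probability $1/(kw)$. Write $P_k$ for the transition matrix, $U$ for the uniform measure on $S_n$, and
\[
d(t)=\max_{x\in S_n}\Vert P_k^t(x,\cdot)-U\Vert_{\textup{T.V.}}.
\]
Non-integer times may be rounded either way, since this changes $c$ by at most $2/n$. Finally, set
\[
\delta=1-\frac kn,\qquad \rho=\max\{\delta,\,n^{-2\delta}\}.
\]

\begin{theorem}\label{T-main}
Let $n\ge128$ and $k\in[n]$, and let $t=t_{n,k}(c)$ be a non-negative integer. Then
\[
d(t)\le 3e^{-c/2}\quad\text{if }c\ge3,
\qquad\text{and}\qquad
d(t)\ge 1-\frac{24\,e^{c}}{\rho}\quad\text{if }c\le0.
\]
\end{theorem}

From now on $k$ may depend on $n$ in any way. Observe that $\rho\to0$ exactly when
\begin{equation}\label{exceptional}
\delta\to0\quad\text{and}\quad\delta\log n\to\infty,
\qquad\text{that is,}\qquad \frac{n}{\log n}\ll n-k\ll n .
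\end{equation}

\begin{corollary}\label{C-cutoff}
For every sequence $k=k(n)$, the $k$--star transpositions have cutoff at $w\log n$, and
\begin{equation}\label{up}
\lim_{c\to\infty}\limsup_{n\to\infty}d(t_{n,k}(c))=0 .
\end{equation}
If no subsequence satisfies \eqref{exceptional}, then also
\begin{equation}\label{down}
\lim_{c\to-\infty}\liminf_{n\to\infty}d(t_{n,k}(c))=1 .
\end{equation}
\end{corollary}

Statements \eqref{up} and \eqref{down} are Theorem 1.3 of \cite{AN}, where the range \eqref{exceptional} is not excluded. It has to be: Theorem \ref{T-LP} below shows that in this range $d(t_{n,k}(c))\to0$ for \emph{every} $c$. An example is $k=n-\lfloor n/\sqrt{\log n}\rfloor$. Thus Corollary \ref{C-cutoff} proves the theorem of \cite{AN} for all sequences $k(n)$ for which it is true. In the range \eqref{exceptional}, our bounds locate the mixing time only up to $O(n\log\log n)$.

The upper bound in \cite{AN} identifies the extremal tableau of each shape, estimates its eigenvalue by rearranging skew diagrams in several cases, and sums over five zones of partitions using the Hardy--Ramanujan formula and estimates from \cite{DS}. We keep the $\ell_2$ framework and replace all of these steps. The eigenvalue of a tableau is controlled by the number of edges of $G$ between its rows, and a two-line bound on the cuts of $G$ then handles all tableaux together. For the lower bound we use the classical count of untouched cards \cite{DS,D} in place of character computations.

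The edge count is accurate enough to give the limit profile as well. This is not needed for Theorem \ref{T-main} or Corollary \ref{C-cutoff}.

\begin{theorem}\label{T-LP}
Let $n\to\infty$ along a sequence on which $k/n\to\alpha\in[0,1]$ and $\delta\log n\to\gamma\in[0,\infty]$. For every $c\in\mathbb R$,
\[
\lim_{n\to\infty} d(t_{n,k}(c))=
\begin{cases}
\dtv\big(\Poiss((1-\alpha)(1+e^{-c})),\ \Poiss(1-\alpha)\big), & \alpha<1,\\[2pt]
\dtv\big(\Poiss(1+e^{-c-\gamma}),\ \Poiss(1)\big), & \alpha=1,
\end{cases}
\]
with the convention $e^{-\infty}=0$.
\end{theorem}

In particular, the inner limits in \eqref{up} and \eqref{down} exist for such sequences, which include every fixed $k$. The case $k=n$ of Theorem \ref{T-LP} is due to Teyssier \cite{T}, the case $k=1$ to Nestoridi \cite{N}, and the case $\alpha=0$ to \cite[Theorem 1.4]{AN}. For $\alpha=1$, the formula in \cite[Theorem 1.4]{AN} is correct only when $\gamma=0$. For $0<\alpha<1$, Conjecture 1.5 of \cite{AN} predicts the profile $\dtv(\Poiss(1+(1-\alpha)e^{-c}),\Poiss(1))$. As $c\to\infty$, that expression is asymptotic to $e^{-1}(1-\alpha)e^{-c}$, whereas the true profile is asymptotic to $e^{-(1-\alpha)}(1-\alpha)e^{-c}$. So the conjecture is false as stated.

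Several earlier works are close to our eigenvalue bound. The graph $G$ is quasi-complete in the sense of Alon and Kozma \cite{AK}, who used the same eigenbasis. Alon \cite{A} bounds the eigenvalues on any weighted graph in terms of the number of boxes below the first row, with an unspecified universal constant; cutoff requires the exact constant. One could also obtain Lemma \ref{L-bound} from the octopus inequality \cite{CLR} and the spectrum of random transpositions, but the direct count is shorter.

Section \ref{prel} recalls the standard tools. Section \ref{eigen} writes the eigenvalues as edge counts, and Section \ref{boundeigen} bounds them. The two halves of Theorem \ref{T-main} are proved in Sections \ref{upper} and \ref{lower}, and Theorem \ref{T-LP} is proved in Section \ref{lp}.

\section{Preliminaries}\label{prel}

\subsection{Representation theory of the symmetric group}

A \emph{tableau} will always mean a standard Young tableau: a filling of the diagram of a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$ by $1,\dots,n$ that increases along rows and down columns. Let $d_\lambda$ be the number of tableaux of shape $\lambda$, and write $d_S=d_\lambda$ when $S$ has shape $\lambda$. The Jucys--Murphy elements are $J_m=\sum_{i<m}(i,m)$ for $m\in[n]$. They act on $\mathbb C[S_n]$ by left multiplication.

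\begin{theorem}[Jucys \cite{J}, Murphy \cite{M}]\label{T-JM}
The operators $J_1,\dots,J_n$ have a common eigenbasis, consisting of $d_S$ vectors for each tableau $S$ with $n$ boxes. If $m$ lies in row $a$ and column $b$ of $S$, then $J_m$ has eigenvalue $b-a$ on these vectors. In particular, $\sum_{\lambda\vdash n}d_\lambda^2=n!$.
\end{theorem}

Let $A(S)$ be the set of entries of $S$ below the first row. The following count goes back to \cite{DS}.

\begin{lemma}\label{L-count}
If $A\subseteq[n]$ has $j$ elements, then $\sum_{S:\,A(S)=A}d_S\le n^j$.
\end{lemma}

\begin{proof}
Let $\lambda_1=n-j$, and let $\nu\vdash j$ be $\lambda$ without its first row. A tableau $S$ of shape $\lambda$ is determined by $A(S)$ and the relative order of the entries in $\nu$. Hence at most $d_\nu$ of them have $A(S)=A$, and $d_\lambda\le\binom nj d_\nu$. The sum is therefore at most $\binom nj\sum_{\nu\vdash j}d_\nu^2=\binom nj j!\le n^j$.
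\end{proof}

\subsection{The $\ell_2$ bound}

The distance to $U$ does not depend on the starting state, so we start at the identity. The state at time $t$ is $X_t=\tau_t\cdots\tau_1$, where the $\tau_i$ are independent steps. Let $h_t=n!\,P_k^t(\mathrm{id},\cdot)$ be its density with respect to $U$. Norms and inner products are taken in $\ell_2(U)$. The Cauchy--Schwarz inequality and the symmetry of $P_k$ give the bound of \cite{DS}:
\begin{equation}\label{l2}
4d(t)^2\le\Vert h_t-1\Vert^2=\Vert h_t\Vert^2-1,
\qquad
\Vert h_t\Vert^2=n!\,P_k^{2t}(\mathrm{id},\mathrm{id})=\operatorname{Tr}P_k^{2t}.
\end{equation}

\section{The eigenvalues}\label{eigen}

We regard the entries of a tableau $S$ as the vertices of $G$. Let $\row(S)$ be the number of edges with both ends in the same row, and $\col(S)$ the number with both ends in the same column. Let $\cut(S)=N-\row(S)$ be the number of edges between different rows.

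\begin{lemma}\label{L-eig}
The spectrum of $P_k$ consists of $d_S$ copies, for each tableau $S$, of
\[
\eig(S)=\frac1n+\frac{\row(S)-\col(S)}{kw}\ \le\ 1-\frac{\cut(S)}{kw}.
\]
\end{lemma}

\begin{proof}
A pair $i<m$ is an edge exactly when $m$ is a hub. So, as in \cite{AN}, $P_k$ is the matrix of $\frac1n+\frac1{kw}\sum_{m>n-k}J_m$. The number $b-a$ in Theorem \ref{T-JM} counts the entries smaller than $m$ in its row, minus those smaller than $m$ in its column. Summing over the hubs $m$ gives $\row(S)-\col(S)$. The inequality follows from $\frac1n+\frac N{kw}=1$ and $\col(S)\ge0$.
\end{proof}

\section{Bounding the eigenvalues}\label{boundeigen}

For $R\subseteq[n]$, let $\partial R$ be the set of edges with exactly one end in $R$. The next lemma is a case of the Alon--Milman cut inequality \cite{AM}, and for our graph it has a direct proof.

\begin{lemma}\label{L-cut}
If $|R|=r$, then $|\partial R|\ge kr(n-r)/n$.
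\end{lemma}

\begin{proof}
Suppose $R$ contains $a$ hubs. A hub is adjacent to every other vertex, so $|\partial R|\ge a(n-r)$ and $|\partial R|\ge(k-a)r$. Add $r$ times the first inequality to $n-r$ times the second.
\end{proof}

\begin{lemma}\label{L-bound}
Let $|A(S)|=j$ and put $y=\min\{2j/n,\,1\}$. Then
\[
\eig(S)\le1-\frac{j(2-y)}{2w}.
\]
\end{lemma}

\begin{proof}
Let $R_1,R_2,\dots$ be the rows of $S$, of sizes $n-j=\lambda_1\ge\lambda_2\ge\cdots$. Applying Lemma \ref{L-cut} to the first row, and then to all rows, gives
\[
\cut(S)\ge|\partial R_1|\ge kj\Big(1-\frac jn\Big),
\qquad
\cut(S)=\frac12\sum_i|\partial R_i|\ge\frac k{2n}\sum_i\lambda_i(n-\lambda_i)\ge\frac{kj}2 .
\]
Together these say that $\cut(S)\ge kj(2-y)/2$. Now use Lemma \ref{L-eig}.
\end{proof}

\section{The upper bound}\label{upper}

In the rest of the paper we write $s=t/w$. For $j\ge1$, let
\[
\Sigma_j=\sum_{S:\ |A(S)|=j,\ \eig(S)\ge0}d_S\,\eig(S)^{2t}.
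\]
As usual, negative eigenvalues are handled by transposing the tableau. Transposition preserves $d_S$ and exchanges $\row$ and $\col$, so $\eig(S)+\eig(S^T)=2/n$. If $\eig(S)<0$, it follows that $0<\eig(S^T)\le1$ and $|\eig(S)|\le(1-2/n)\eig(S^T)$. The one-row tableau contributes $1$ to the trace in \eqref{l2}, and $(1-2/n)^{2t}\le e^{-2s}$ because $w\ge n/2$. Hence
\begin{equation}\label{positive}
\Vert h_t\Vert^2\le(1+e^{-2s})\Big(1+\sum_{j\ge1}\Sigma_j\Big).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{T-main}]
Here $s=\log n+c$ with $c\ge3$. Fix $j\ge1$ and let $y$ be as in Lemma \ref{L-bound}. Since $0\le y\le1$, Bernoulli's inequality gives
\begin{equation}\label{bernoulli}
n^y\le1+y(n-1)\le3j .
\end{equation}
By Lemma \ref{L-count}, the multiplicities in $\Sigma_j$ add up to at most $\binom nj n^j\le n^{2j}/j!$. By Lemma \ref{L-bound}, \eqref{bernoulli} and $j!\ge(j/e)^j$,
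\[
\Sigma_j\le\frac{n^{2j}}{j!}\,e^{-j(2-y)(\log n+c)}
\le\frac{(n^ye^{-c})^j}{j!}\le(9e^{-c})^j .
\]
Since $9e^{-c}\le1/2$, we get $\sum_j\Sigma_j\le18e^{-c}$. Now \eqref{l2} and \eqref{positive} give
\[
4d(t)^2\le(1+e^{-c})(1+18e^{-c})-1\le20e^{-c}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{lower}

Call a vertex \emph{untouched} if none of $\tau_1,\dots,\tau_t$ moves it. Every untouched vertex is a fixed point of $X_t$.

\begin{proof}[Proof of the lower bound in Theorem \ref{T-main}]
Here $0\le s\le\log n$. If $\rho=\delta$, let $V$ be the set of leaves. Otherwise let $V$ be the set of hubs; in that case $n^{-2\delta}>\delta$, which forces $\delta<1/2$. The vertices of $V$ have a common degree $D$, and one step moves a given one of them with probability $p=D/(kw)\le4/n$.

One step never moves two leaves. It moves two given hubs with probability $1/(kw)$, which is at most $p^2$ because $kw\le n^2/2\le(n-1)^2$. In both cases, two given vertices of $V$ are both untouched with probability at most $(1-p)^{2t}$. So the number of untouched vertices in $V$ has mean $\mu=|V|(1-p)^t$ and variance at most $\mu$.

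By Chebyshev's inequality, $X_t$ has at least $\mu/2$ fixed points with probability at least $1-4/\mu$. A uniform permutation has one fixed point on average, so under $U$ this event has probability at most $2/\mu$. Thus $d(t)\ge1-6/\mu$.

It remains to check that $\mu\ge\rho e^{-c}/4$. For $n\ge128$ we have $p^2t\le16(\log n)/n\le\log2$, so
\[
\mu\ge|V|\,e^{-pt-p^2t}\ge\tfrac12|V|\,e^{-sD/k}.
\]
For the leaves, the right side equals $\frac12\delta e^{-c}$. For the hubs, $|V|\ge n/2$ and $D/k\le1/(1-\delta)\le1+2\delta$, so it is at least $\frac14n^{-2\delta}e^{-c}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-cutoff}]
The upper bound gives \eqref{up}. If no subsequence satisfies \eqref{exceptional}, then $\rho$ is bounded away from $0$ and the lower bound gives \eqref{down}. For arbitrary $k$, either $\delta\ge1/\log n$ or $n^{-2\delta}\ge e^{-2}$, so $\rho\ge1/\log n$ for large $n$. Taking $c=\pm\varepsilon\log n$ in Theorem \ref{T-main} shows that $d((1+\varepsilon)w\log n)\to0$ and $d((1-\varepsilon)w\log n)\to1$ for every $\varepsilon\in(0,1)$.
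\end{proof}

\section{The limit profile}\label{lp}

We prove Theorem \ref{T-LP} by showing that $h_t$ is close in $\ell_2$ to an explicit function $f$ of the fixed points. For random transpositions, approximations by such a function appear in \cite{T,JS}. To bound $\Vert h_t-f\Vert$ we need only an upper bound on $\Vert h_t\Vert$ and a lower bound on $\langle h_t,f\rangle$. This device comes from the small subgraph conditioning method of Robinson and Wormald \cite{RW} and Janson \cite{Ja}.

Assume the hypotheses of Theorem \ref{T-LP} and fix $c$. Since $d$ is non-increasing, it suffices to treat even integers $t=t_{n,k}(c)+O(1)$. Then $s=\log n+c+o(1)$. Define
\[
(V,\beta,u)=
\begin{cases}
(\text{the leaves},\ 1-\alpha,\ e^{-c}), & \alpha<1,\\
(\text{the hubs},\ 1,\ e^{-c-\gamma}), & \alpha=1 .
\end{cases}
\]
Then $|V|/n\to\beta$, and the claimed limit is $\dtv(\Poiss(\beta(1+u)),\Poiss(\beta))$. Note that $\gamma=\infty$ if $\alpha<1$. For any $s'=\log n+c+o(1)$ we have $s'(n-1-k)/k\to\gamma$, and therefore
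\begin{equation}\label{rates}
n\,e^{-s'\deg(i)/k}\longrightarrow
\begin{cases}
e^{-c}, & i\text{ a leaf},\\
e^{-c-\gamma}, & i\text{ a hub}.
\end{cases}
\end{equation}

\begin{lemma}\label{L-norm}
We have $\limsup_n\Vert h_t\Vert^2\le e^{\beta u^2}$.
\end{lemma}

\begin{proof}
Fix $j\ge1$. A set $A$ of $j$ vertices, $a$ of which are hubs, spans at most $a(j-1)$ edges and has degree sum at least $a(n-1)$. Hence
\[
|\partial A|\ge\sum_{i\in A}\deg(i)-2a(j-1)\ge\Big(1-\frac{2j}n\Big)\sum_{i\in A}\deg(i).
\]
Put $s'=(1-2j/n)s$. Since $\cut(S)\ge|\partial A(S)|$, Lemmas \ref{L-count} and \ref{L-eig} give
\[
\Sigma_j\le n^j\sum_{|A|=j}\ \prod_{i\in A}e^{-2s'\deg(i)/k}
\le\frac1{j!}\Big(n\sum_{i=1}^ne^{-2s'\deg(i)/k}\Big)^j .
\]
By \eqref{rates}, the expression in parentheses tends to $(1-\alpha)e^{-2c}+\alpha e^{-2c-2\gamma}=\beta u^2$. So $\limsup_n\Sigma_j\le(\beta u^2)^j/j!$.

The lemma now follows from \eqref{positive}, provided that $\Sigma_j$ has a summable bound independent of $n$. Since $c$ may be negative, we repeat the estimate of Section \ref{upper} with one more term of the logarithm. With $y$ as in Lemma \ref{L-bound}, put $x=j(2-y)/(2w)$, so that $x\ge j/(2n)\ge y/4$. As $1-x\le e^{-x(1+x/2)}$, every eigenvalue in $\Sigma_j$ satisfies
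\[
\eig(S)^{2t}\le e^{-sj(2-y)(1+y/8)}\le e^{-sj(2-7y/8)}.
\]
For large $n$ we have $s\ge\log n-K$, where $K=|c|+1$. Then \eqref{bernoulli} gives, for all $j\ge1$,
\[
\Sigma_j\le\frac{(n^{7y/8}e^{2K})^j}{j!}\le\big(9e^{2K}j^{-1/8}\big)^j,
\]
which is summable.
\end{proof}

In the range \eqref{exceptional} we have $u=0$. Lemma \ref{L-norm} and \eqref{l2} then give $d(t_{n,k}(c))\to0$ for every $c$, which proves Theorem \ref{T-LP} in this case and shows that \eqref{down} fails. The discrepancy with \cite{AN} arises in their Section 6. There the mean of the character $\chi_{(n-1,1)}$ is said to tend to $e^{-c}$ whenever $k/n\to1$, but the exact formula in their Lemma 6.1 tends to $e^{-c-\gamma}$.

From now on $u>0$. Let $\pi_r$ be the probability that $X_t$ fixes every point of a given set $B\subseteq V$ of size $r$. By symmetry, it does not depend on $B$.

\begin{lemma}\label{L-fix}
For each fixed $r\ge0$, we have $\liminf_n n^r\pi_r\ge(1+u)^r$.
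\end{lemma}

\begin{proof}
Every step is its own inverse, so $X_t=Z^{-1}Y$, where $Y$ and $Z$ are independent copies of $X_{t/2}$. For $C\subseteq B$, let $q_C$ be the probability that the set of fixed points of $Y$ in $B$ is exactly $C$. At most $n^{r-|C|}$ maps $\phi:B\to[n]$ have fixed point set $C$. Applying Cauchy--Schwarz for each $C$ gives
\begin{equation}\label{collision}
n^r\pi_r=n^r\,\Prob(Y|_B=Z|_B)=n^r\sum_\phi\Prob(Y|_B=\phi)^2\ge\sum_{C\subseteq B}n^{|C|}q_C^2 .
\end{equation}
Pass to a subsequence on which $n^r\pi_r$ tends to its lower limit, which we may assume is finite. Then \eqref{collision} forces $q_C=O(n^{-|C|/2})$ for every $C$.

One step moves a given vertex of $V$ with probability $p=O(1/n)$, and $ne^{-pt}\to u$ by \eqref{rates}. If no step of $Y$ moves a point of $C$, then $Y$ fixes all of $C$. Hence
\[
\sum_{C\subseteq C'\subseteq B}q_{C'}\ge(1-|C|p)^{t/2}=(1+o(1))\,(u/n)^{|C|/2}.
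\]
The terms with $C'\ne C$ are $O(n^{-(|C|+1)/2})$, so $\liminf_n n^{|C|}q_C^2\ge u^{|C|}$. Summing over $C$ in \eqref{collision} gives $(1+u)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-LP}]
Let $F(\sigma)$ be the number of fixed points of $\sigma$ in $V$, and let $f=e^{-\beta u}(1+u)^F$. For real $z$, the quantity $(1+z)^F$ is the sum of $z^{|B|}$ over all sets $B\subseteq V$ of fixed points. Therefore
\[
\E_U(1+z)^F=\sum_{r=0}^{|V|}\binom{|V|}r\frac{(n-r)!}{n!}\,z^r\longrightarrow e^{\beta z},
\]
because the coefficient of $z^r$ is at most $1/r!$ and tends to $\beta^r/r!$. So under $U$ the law of $F$ tends to $\Poiss(\beta)$. Taking $z=2u+u^2$ shows that $\Vert f\Vert^2\to e^{\beta u^2}$. The same expansion, with Lemma \ref{L-fix} and Fatou's lemma, gives
\[
\liminf_n\,\langle h_t,f\rangle
=\liminf_n\,e^{-\beta u}\sum_{r=0}^{|V|}\binom{|V|}r u^r\pi_r
\ge e^{-\beta u}e^{\beta u(1+u)}=e^{\beta u^2}.
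\]
Together with Lemma \ref{L-norm}, this yields
\[
\Vert h_t-f\Vert^2=\Vert h_t\Vert^2-2\langle h_t,f\rangle+\Vert f\Vert^2\longrightarrow0 .
\]
Let $\xi$ have law $\Poiss(\beta)$. Since $(1-f)_+$ is a bounded function of $F$,
\[
d(t)=\E_U(1-h_t)_+=\E_U(1-f)_++o(1)\longrightarrow\E\big(1-e^{-\beta u}(1+u)^\xi\big)_+ .
\]
The function $m\mapsto e^{-\beta u}(1+u)^m$ is the density of $\Poiss(\beta(1+u))$ with respect to $\Poiss(\beta)$. The limit is therefore the total variation distance between these two laws.
\end{proof}

\end{document}
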